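\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\kk}{\mathds{k}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
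\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bal}{\mathbf{Bal}}
\newcommand{\tV}{\mathbf{2Vect}}
\newcommand{\CST}{\mathbf{CST2C}}
\newcommand{\sep}{\rightsquigarrow}
\newcommand{\bx}{\mathbin{\Box}}

\title{Separable Adjunctions and the Dualizability\\ of Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of D\'ecoppet: the relative 2-Deligne tensor product of separable module 2-categories exists over any field, and separable compact semisimple tensor 2-categories over a perfect field are fully dualizable. Both proofs rest on describing separability of a module 2-category by a single adjunction, of a kind that is stable under composition and under 3-functors. Only one factor of the relative tensor product needs to be separable. We also prove directly that, in characteristic zero, every compact semisimple tensor 2-category is separable. The full dualizability of fusion 2-categories is thereby made independent of their Morita classification.
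\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Douglas, Schommer-Pries, and Snyder showed that separable tensor 1-categories are fully dualizable \cite{DSPS}, and Douglas and Reutter conjectured the analogous statement for fusion 2-categories \cite{DR}. Brochier, Jordan, and Snyder treated braided fusion 1-categories \cite{BJS}. An approach to the general case was sketched by Johnson-Freyd \cite{JF}, using the higher condensations of \cite{GJF} and some assumptions on higher colimits. The conjecture was proved by D\'ecoppet \cite{Dual}.

The central step of \cite{Dual} is the construction of the relative 2-Deligne tensor product. The 2-category of bimodules over two separable algebras is taken as a candidate, and its 3-universal property is checked by hand. For this, bimodule 1-morphisms are presented as splittings of explicit idempotents, whose relations are verified with string diagrams. Dualizability is then obtained from the Morita theory of \cite{D7,D8}, together with a description of adjoint bimodules in terms of double duals. Finally, the application to fusion 2-categories uses their separability, proved in \cite{D9} by means of a Morita classification, which in turn relies on the minimal non-degenerate extensions of \cite{JFR}. We know of no other complete proof. Among later related works, \cite{SSS} characterizes $(n+1)$-dualizable $E_n$-algebras, \cite{Xu} gives explicit formulas for dual bimodules inside a monoidal 2-category, and \cite{DSZ} studies finite tensor 2-categories.

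We proceed in the opposite order. Among Cauchy complete 2-categories, the relative tensor product exists for formal reasons, so the only question is whether it is compact semisimple. To answer it, we write $X\sep Y$ when there is an adjunction from $X$ to $Y$ whose counit is split in a suitable sense. This relation is transitive and is preserved by all 3-functors. A left $\fC$-module 2-category $\fN$ is separable exactly when $\fC\sep\fN$. Separable module 2-categories can then be handled as one handles direct summands of free modules over a ring.

Separable adjunctions are a categorification of those of \cite{DR}, and are special 3-condensations in the sense of \cite{GJF}. The idea that condensations should play the role of retracts in dualizability arguments comes from \cite{GJF,JF}, but we use none of their assumptions on higher colimits. As in \cite{Dual}, the division of the dualizability proof into four levels follows \cite{DSPS}.

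\subsection*{Results}

Our first statement contains the existence theorem of \cite{Dual}, in which both factors are assumed to be separable.

\begin{maintheorem}[Thm.\ \ref{thm:tensor}]\label{A}
Let $\fC$ be a compact semisimple tensor 2-category over any field. If $\fM$ is a compact semisimple right $\fC$-module 2-category and $\fN$ is a separable left $\fC$-module 2-category, then their relative 2-Deligne tensor product exists.
\end{maintheorem}

\noindent Indeed, $\fC\sep\fN$ gives $\fM\sep\fM\boxtimes_{\fC}\fN$, and compact semisimplicity passes along $\sep$.

Over a perfect field, compact semisimple tensor 2-categories and separable bimodule 2-categories form a symmetric monoidal 4-category $\CST$. Let $\CST^{sep}$ be its full sub-4-category on the separable objects. We recover the dualizability theorem of \cite{Dual}.

\begin{maintheorem}[Thm.\ \ref{thm:dualizable}]\label{B}
Over a perfect field, every object of $\CST^{sep}$ has a dual, and all its 1-, 2-, and 3-morphisms have left and right adjoints. In particular, separable compact semisimple tensor 2-categories are fully dualizable in $\CST$.
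\end{maintheorem}

\noindent The last statement is also due to D\'ecoppet \cite{D9,Dual}. Our proof replaces the classification by a Maschke-type argument: the required splitting is the trace of a commutative algebra, divided by its dimension.

\begin{maintheorem}[Thm.\ \ref{thm:charzero}]\label{C}
Over a field of characteristic zero, every compact semisimple tensor 2-category is separable, and hence fully dualizable. This applies in particular to fusion 2-categories.
\end{maintheorem}

\noindent From \cite{Dual} we take only definitions, and we use neither the Morita theory of \cite{D7,D8} nor the classification of \cite{D9}. Besides formal higher category theory, the inputs for theorems \ref{A} and \ref{B} are the facts recalled in sections \ref{sub:condensations} and \ref{sub:css}. Theorem \ref{C} needs two more results, both about 1-categories, which are stated in section \ref{sub:charzero}.

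\section{Preliminaries}

We fix a field $\kk$. As is needed in order to speak of the Morita 4-categories of \cite{JFS}, we regard weak $n$-categories as truncated $(\infty,n)$-categories, and we use the formal theory of algebras, modules, and monads \cite{HA}. An adjunction in a 3-category satisfies the triangle identities up to invertible 3-morphisms, which we choose coherently.

\subsection{2-Condensations}\label{sub:condensations}

Unless stated otherwise, 2-categories and 2-functors are linear, and $Hom$-1-categories have finite direct sums and split idempotents.

An object $y$ of a 2-category is a \emph{condensate} of $x$ if there are $f:x\to y$ and $g:y\to x$ such that $Id_y$ is a retract of $f\circ g$. This relation is transitive, and is preserved by 2-functors of either variance. The data above induce a 2-condensation monad on $x$, of which $y$ is the splitting. Splittings are unique, and are absolute colimits (\cite[section 2]{GJF}, see also \cite{Kam}). A 2-category is \emph{Cauchy complete} if it has finite direct sums and all 2-condensation monads split. Every 2-category $\fX$ embeds fully faithfully in a Cauchy complete one, $Cau(\fX)$, and restriction
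\[\Fun(Cau(\fX),\fA)\to\Fun(\fX,\fA)\]
is an equivalence whenever $\fA$ is Cauchy complete \cite[proposition 1.2.5]{D1}. Uniqueness of splittings has the following two consequences.
\begin{itemize}
\item[(C1)] A Cauchy complete full sub-2-category is closed under condensates, up to equivalence.
\item[(C2)] If $\fX$ is Cauchy complete, and each of its objects is a condensate of an object of the full sub-2-category $\fX_0$, then $\fX\simeq Cau(\fX_0)$.
\end{itemize}
We call $x$ a \emph{generator} if every object is a condensate of $x$. Note that a finite direct sum of condensates of $x$ is again one.

Let $\sK$ be the 3-category of small Cauchy complete 2-categories. It is closed symmetric monoidal. The product $\boxtimes$ is universal for bilinear 2-functors \cite[proposition 3.4]{D3}, the internal hom is $\Fun$, and the unit is $\tV=Cau(\mathrm{B}\mathbf{Vect})$. It is also cocomplete. Indeed, categories enriched in additive idempotent complete linear 1-categories form a presentably symmetric monoidal $\infty$-category \cite[section 5.7]{GH}. By the universal property of $Cau$, and because $\Fun(\fX,\fA)$ is Cauchy complete whenever $\fA$ is, $\sK$ is a symmetric monoidal localization of it.

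From now on, monoidal 2-categories and their module 2-categories are algebras and modules in $\sK$. We write $\Box$ for products and actions, $I$ for the unit, $\fC^{mop}$ for the reversed product, and $\Fun_{\fC}$ for the 2-category of module 2-functors. Statements about left modules apply to right modules by passing to $\fC^{mop}$.

\subsection{Compact Semisimple Tensor 2-Categories}\label{sub:css}

An object of a 2-category is simple if its identity is. A Cauchy complete 2-category is \emph{compact semisimple} if its $Hom$-1-categories are finite semisimple, its 1-morphisms have both adjoints, and its simple objects fall into finitely many connected components. Here two simple objects are connected if there is a non-zero 1-morphism between them.

\begin{Theorem}[{\cite[theorems 1.3.4 and 1.3.6]{D5}}]\label{thm:generator}
If $\mathcal{A}$ is a finite semisimple rigid monoidal 1-category, then $Cau(\mathrm{B}\mathcal{A})$ is compact semisimple. In a compact semisimple 2-category, any direct sum of simple objects, one from each connected component, is a generator.
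\end{Theorem}

A \emph{compact semisimple tensor 2-category} is a compact semisimple monoidal 2-category whose objects have left and right duals. Over a perfect field, $\tV$ is the 2-category of finite semisimple 1-categories. Moreover, $\boxtimes$ then preserves compact semisimple 2-categories and compact semisimple tensor 2-categories, and is called the 2-Deligne tensor product \cite[theorems 3.7 and 5.6]{D3}.

\subsection{Separable Adjunctions}

Call a 1-morphism $e$ of a 2-category \emph{split} if it has a right adjoint $e^*$ and the counit $e\circ e^*\Rightarrow Id$ has a section. Every 2-morphism $e\circ g\Rightarrow Id$ factors through this counit. So, given that $e^*$ exists, $e$ is split if and only if $Id$ is a retract of $e\circ g$ for some $g$. Split 1-morphisms are closed under composition and are preserved by 2-functors.

In these terms, the definitions used in \cite{Dual} read as follows. An algebra $B$ in $\fC$ is \emph{separable} if its multiplication $m:B\bx B\to B$ is split in the 2-category of $B$-$B$-bimodules. A left $\fC$-module 2-category is \emph{separable} if it is equivalent to $\Mod_{\fC}(B)$, the 2-category of right modules over a separable algebra $B$. (This 2-category is Cauchy complete, as the colimits involved are absolute.) A bimodule 2-category is \emph{separable} if it is separable on each side.

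\begin{Definition}
An adjunction $F:X\rightleftarrows Y:U$ in a 3-category is \emph{separable} if its counit $\epsilon:FU\Rightarrow Id_Y$ is split in the 2-category $End(Y)$. We write $X\sep Y$ if there is such an adjunction.
\end{Definition}

\begin{Lemma}\label{lem:formal}
The relation $\sep$ is transitive. It is preserved by 3-functors, and also by 3-functors that reverse the direction of 1-morphisms.
\end{Lemma}
\begin{proof}
The counit of a composite adjunction is $\epsilon'\circ(F'\epsilon U')$, a composite of split 1-morphisms. A 3-functor $\Phi$ yields the adjunction $\Phi(F)\dashv\Phi(U)$, or $\Phi(U)\dashv\Phi(F)$ if it is contravariant. In both cases the left adjoint goes from $\Phi(X)$ to $\Phi(Y)$, and the counit is $\Phi(\epsilon)$.
\end{proof}

For a separable adjunction $F:\fX\rightleftarrows\fY:U$ in $\sK$, evaluation at an object $y$ shows that $\epsilon_y:FUy\to y$ is split. In particular, $y$ is a condensate of $FUy$.

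\begin{Lemma}\label{lem:comparison}
Let $F:\fX\rightleftarrows\fY:U$ and $F':\fX'\rightleftarrows\fY':U'$ be separable adjunctions in $\sK$. Let $J:\fX\to\fX'$ be an equivalence, and let $K:\fY\to\fY'$ be a 2-functor with an equivalence $F'J\simeq KF$ whose mate $JU\Rightarrow U'K$ is an equivalence. Then $K$ is an equivalence.
\end{Lemma}
\begin{proof}
On morphisms out of $Fx$, the 2-functor $K$ acts as the composite
\[Hom(Fx,y)\simeq Hom(x,Uy)\simeq Hom(Jx,U'Ky)\simeq Hom(KFx,Ky).\]
So $K$ is an equivalence between the full sub-2-categories on the images of $F$ and $F'$. By (C2), their Cauchy completions are $\fY$ and $\fY'$.
\end{proof}

\begin{Proposition}\label{prop:dictionary}
A left $\fC$-module 2-category $\fN$ is separable if and only if $\fC\sep\fN$ in the 3-category of left $\fC$-module 2-categories.
\end{Proposition}
\begin{proof}
Let $\fN=\Mod_{\fC}(B)$ with $B$ separable, and let $F=-\bx B\dashv U$ be the free-forgetful adjunction. Let $\fP$ be the full sub-2-category of $B$-$B$-bimodules on $B$ and $B\bx B$. Each $P$ in $\fP$ is free as a left module. Hence, for every right module $N$, the bar construction $N\bx B^{\Box\bullet}\bx P$ has an extra degeneracy. Its colimit $N\bx_BP$ therefore exists, and is preserved by tensoring on either side. By the universal property of this colimit, $P\mapsto -\bx_BP$ is a 2-functor $\fP\to\End_{\fC}(\fN)$. It sends $m:B\bx B\to B$ to the action $N\bx B\to N$, which is the counit $\epsilon$. As $m$ is split, so is $\epsilon$.

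Conversely, let $F:\fC\rightleftarrows\fN:U$ be a separable adjunction of modules. Under the monoidal equivalence $\End_{\fC}(\fC)\simeq\fC^{mop}$, the monad $UF$ corresponds to an algebra $B=UF(I)$. The assignment $G\mapsto UGF(I)$ is a 2-functor from $\End_{\fC}(\fN)$ to $B$-$B$-bimodules, and it sends $\epsilon$ to $m$. So $B$ is separable. The comparison module 2-functor $\fN\to\Mod_{\fC}(B)$, which sends $N$ to $UN$ with action $U\epsilon_N$, is compatible with the two adjunctions. Both are separable, the second by the previous paragraph, so lemma \ref{lem:comparison} shows that it is an equivalence.
\end{proof}

\section{The Relative 2-Deligne Tensor Product}

\subsection{Balanced 2-Functors}

Let $\fM$ and $\fN$ be a right and a left $\fC$-module 2-category. A \emph{balanced 2-functor} is a bilinear 2-functor $T:\fM\times\fN\to\fA$ with a 2-natural adjoint equivalence $a:T(M\bx C,N)\simeq T(M,C\bx N)$ and two coherent invertible modifications, which relate $a$ to the product and to the unit of $\fC$. Together with balanced 2-natural transformations and modifications, they form a 2-category $\Bal_{\fC}(\fM,\fN;\fA)$; see \cite[section 2.1]{Dual} for the axioms. The \emph{relative 2-Deligne tensor product} is a compact semisimple 2-category that corepresents $\Bal_{\fC}(\fM,\fN;-)$ on compact semisimple 2-categories.

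Balanced 2-functors are the descent data for the bar construction $\fM\boxtimes\fC^{\boxtimes\bullet}\boxtimes\fN$. We write $\fM\boxtimes_{\fC}\fN$ for its geometric realization in $\sK$, so that
\begin{equation}\label{eq:universal}
\Fun(\fM\boxtimes_{\fC}\fN,\fA)\simeq\Bal_{\fC}(\fM,\fN;\fA)\qquad\text{for all Cauchy complete }\fA.
\end{equation}
As in any cocomplete closed symmetric monoidal category, this operation is functorial, associative, and unital, and it commutes with $\boxtimes$. For a $\fC$-$\fD$-bimodule $\fM$, the 3-functor $\fM\boxtimes_{\fD}-$ is left adjoint to $\Fun_{\fC}(\fM,-)$.

\begin{Remark}
One can also obtain \eqref{eq:universal} from a presentation. Take as objects the pairs $(M,N)$. Let the 1-morphisms be freely generated by pairs of 1-morphisms and by symbols for the components of $a$ and of its pseudo-inverse. Let the 2-morphisms be linearly generated by pairs of 2-morphisms and by symbols for the structure 2-isomorphisms of a balanced bilinear 2-functor, with its axioms as relations. No relation is imposed on objects or 1-morphisms. So 2-functors, 2-natural transformations, and modifications out of this 2-category may be specified on generators, where they are precisely the balanced ones. Completing first locally and then globally gives $\fM\boxtimes_{\fC}\fN$.
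\end{Remark}

\subsection{Existence}

\begin{Lemma}\label{lem:css}
If $\fX\sep\fY$ in $\sK$ and $\fX$ is compact semisimple, then so is $\fY$.
\end{Lemma}
\begin{proof}
Let $F\dashv U$ be the adjunction, and let $x$ be a generator of $\fX$. Every $y$ in $\fY$ is a condensate of $FUy$, and hence of $Fx$. By (C2), $\fY\simeq Cau(\mathrm{B}\mathcal{A})$, where
\[\mathcal{A}=End(Fx)\simeq Hom_{\fX}(x,UFx)\]
is finite semisimple. By theorem \ref{thm:generator}, it remains to see that $\mathcal{A}$ is rigid.

Each object of $\mathcal{A}$ is isomorphic to $\epsilon_{Fx}\circ F(f)$ for some $f:x\to UFx$. Both factors have right adjoints, so the composite has one. Taking right adjoints is thus a fully faithful linear functor $\mathcal{A}^{op}\to\mathcal{A}$. It induces an injection, and hence a bijection, on the finite set of isomorphism classes of simple objects. So every object of $\mathcal{A}$ is a right adjoint, that is, has a left adjoint.
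\end{proof}

In particular, separable module 2-categories over a compact semisimple tensor 2-category are compact semisimple.

\begin{Theorem}\label{thm:tensor}
Let $\fM$ be a compact semisimple right $\fC$-module 2-category, and let $\fN$ be a separable left $\fC$-module 2-category. Then $\fM\boxtimes_{\fC}\fN$ is compact semisimple, and is therefore their relative 2-Deligne tensor product.
\end{Theorem}
\begin{proof}
By proposition \ref{prop:dictionary}, $\fC\sep\fN$ as left modules. Applying the 3-functor $\fM\boxtimes_{\fC}-$ gives $\fM\sep\fM\boxtimes_{\fC}\fN$. The result follows from lemma \ref{lem:css} and \eqref{eq:universal}.
\end{proof}

\subsection{Properties}

From here on, lemma \ref{lem:formal} and proposition \ref{prop:dictionary} are used without comment.

\begin{Proposition}\label{prop:compose}
If $\fM$ is a separable $\fC$-$\fD$-bimodule 2-category and $\fN$ is a separable $\fD$-$\fE$-bimodule 2-category, then $\fM\boxtimes_{\fD}\fN$ is a separable bimodule 2-category. If $\fM$ and $\fM'$ are separable modules over $\fC$ and $\fC'$, then $\fM\boxtimes\fM'$ is separable over $\fC\boxtimes\fC'$.
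\end{Proposition}
\begin{proof}
We have $\fC\sep\fM\simeq\fM\boxtimes_{\fD}\fD\sep\fM\boxtimes_{\fD}\fN$ as left $\fC$-modules, and similarly on the right. Likewise, $\fC\boxtimes\fC'\sep\fM\boxtimes\fC'\sep\fM\boxtimes\fM'$ as $\fC\boxtimes\fC'$-modules.
\end{proof}

\begin{Proposition}\label{prop:dual}
Let $\fM$ and $\fP$ be left $\fC$-module 2-categories, with $\fM$ separable. Then the canonical 2-functor
\[\theta_{\fM}:\Fun_{\fC}(\fM,\fC)\boxtimes_{\fC}\fP\to\Fun_{\fC}(\fM,\fP),\qquad (G,P)\mapsto G(-)\bx P,\]
is an equivalence.
\end{Proposition}
\begin{proof}
Both sides are contravariant 3-functors of $\fM$, so they take a separable adjunction $F:\fC\rightleftarrows\fM:U$ to separable adjunctions in $\sK$. As $\theta$ is natural with respect to $F$, $U$, and the unit and counit, $\theta_{\fC}$ and $\theta_{\fM}$ commute with both adjoints, by equivalences that are mates of one another. Now $\theta_{\fC}$ is the identity of $\fP$, so lemma \ref{lem:comparison} applies.
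\end{proof}

\section{Separability and Full Dualizability}

In this section, $\kk$ is perfect.

\subsection{Adjoints}

The lemmas below are of a standard kind. They are instances of doctrinal adjunction \cite{Kel} and of ambidexterity; compare \cite[section 4.2]{D8} and \cite[lemma 1.4.4]{DSPS}. We include their proofs.

\begin{Lemma}\label{lem:transformations}
Let $\fM$ and $\fN$ be left $\fE$-module 2-categories whose 1-morphisms have both adjoints. Then the 1-morphisms of $\Fun_{\fE}(\fM,\fN)$ have both adjoints.
\end{Lemma}
\begin{proof}
Let $t:G\Rightarrow H$ be a module 2-natural transformation, and choose right adjoints $t_x^*$ of its components. The mates of the structure 2-isomorphisms of $t$ make $t^*$ into a lax module transformation, for which the units and counits are module modifications. We must check that these mates are invertible.

The module constraint of $t$ is an invertible square with sides $t_{X\Box x}$, $X\bx t_x$, and two equivalences, so its mate is invertible. Next, let $f:x\to y$ have left adjoint ${}^*f$. The mate of the naturality 2-isomorphism $t_f$ is a 2-morphism $G(f)\circ t_x^*\Rightarrow t_y^*\circ H(f)$. Passing to left adjoints turns it into a 2-morphism $H({}^*f)\circ t_y\Rightarrow t_x\circ G({}^*f)$. This is inverse to $t_{{}^*f}$, by naturality of $t$ with respect to the unit and counit of ${}^*f\dashv f$. Thus $t^*$ is right adjoint to $t$. Left adjoints are obtained by reversing 2-morphisms.
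\end{proof}

\begin{Lemma}\label{lem:ambidextrous}
Let $F\dashv U$ be an adjunction in a 3-category whose unit $\eta$ and counit $\epsilon$ have right adjoints. Then $U\dashv F$.
\end{Lemma}
\begin{proof}
Taking right adjoints in the triangle identities gives the triangle identities for the unit $\epsilon^*$ and the counit $\eta^*$.
\end{proof}

\begin{Lemma}\label{lem:lifting}
Assume that the objects of $\fE$ have left and right duals, and let $G:\fM\to\fN$ be a left $\fE$-module 2-functor. If $G$ has a right adjoint $R$ in $\sK$, then it has a right adjoint as a module 2-functor.
\end{Lemma}
\begin{proof}
The module structure of $G$ has a mate $\beta:X\bx Rn\to R(X\bx n)$. Let $X^{\vee}$ be the dual of $X$ with $X^{\vee}\bx-\dashv X\bx-$. Postcomposition with $\beta$ is the composite
\begin{align*}
Hom(m,X\bx Rn)&\simeq Hom(G(X^{\vee}\bx m),n)\\&\simeq Hom(X^{\vee}\bx Gm,n)\simeq Hom(m,R(X\bx n)),
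\end{align*}
so $\beta$ is an equivalence.

For any module $\fP$, the bar resolution presents $\Fun_{\fE}(\fP,\fM)$ as the limit of the cosimplicial 2-category $\Fun(\fE^{\boxtimes\bullet}\boxtimes\fP,\fM)$, and likewise for $\fN$. In each degree, $G\circ-$ has the right adjoint $R\circ-$. These right adjoints commute with the cosimplicial operators: for the zeroth cofaces the comparison map is $\beta$, and the other cofaces and the codegeneracies are precompositions. A limit of functors with such compatible right adjoints has a right adjoint, which is computed degreewise (\cite[corollary 4.7.4.18]{HA}, applied to the underlying $(2,1)$-categories). Hence $G\circ-:\Fun_{\fE}(\fP,\fM)\to\Fun_{\fE}(\fP,\fN)$ has a right adjoint. It is given by $R\circ-$ on underlying 2-functors, so it commutes with precomposition in $\fP$. By the Yoneda lemma, $G$ has a right adjoint as a module 2-functor.
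\end{proof}

If $\fN$ is compact semisimple, then every 2-functor $F:\tV\to\fN$ has a right adjoint, namely $Hom(F(\mathbf{Vect}),-)$. Indeed, this takes values in $\tV$, and by the universal property of $\tV$ it suffices to check the adjunction equivalence at $\mathbf{Vect}$.

\begin{Proposition}\label{prop:functors}
Assume that the objects of $\fE$ have left and right duals. Let $\fM$ and $\fN$ be compact semisimple left $\fE$-module 2-categories, with $\tV\sep\fM$ in $\sK$. Then every module 2-functor $G:\fM\to\fN$ has both adjoints as a module 2-functor.
\end{Proposition}
\begin{proof}
Let $F:\tV\rightleftarrows\fM:U$ be a separable adjunction. By lemmas \ref{lem:transformations} and \ref{lem:ambidextrous}, $U$ has a right adjoint. So does $GF$, as just observed, and hence so does $GFU$. Now $G$ is a condensate of $GFU$ in $\Fun(\fM,\fN)$. Thus, for each $n$ in $\fN$, the presheaf $Hom(G-,n)$ is a condensate of the representable presheaf $Hom(GFU-,n)$, and it is representable by (C1). So $G$ has a right adjoint in $\sK$. By lemma \ref{lem:lifting} it has one as a module 2-functor, and this is also a left adjoint by lemmas \ref{lem:transformations} and \ref{lem:ambidextrous}.
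\end{proof}

\subsection{Separability}

A compact semisimple 2-category is \emph{locally separable} if the Drinfeld center of $End(x)$ is finite semisimple for every simple object $x$. A compact semisimple tensor 2-category $\fC$ is \emph{separable} if it is locally separable, and is separable as a left module over $\fC^e:=\fC\boxtimes\fC^{mop}$. We first express these conditions in terms of $\sep$. The criterion we use is a version of \cite[theorem 3.1.6]{D7}.

\begin{Lemma}\label{lem:criterion}
Let $F:\fE\rightleftarrows\fN:U$ be an adjunction of left $\fE$-modules. Assume that $\fN$ is compact semisimple, and that each of its objects is a condensate of an object in the image of $F$. The following are equivalent:
\begin{enumerate}
\item $\fN$ is a separable $\fE$-module 2-category.
\item $\End_{\fE}(\fN)$ is compact semisimple.
\item The 1-category $\mathcal{S}$ of endomorphisms of $Id_{\fN}$ in $\End_{\fE}(\fN)$ is finite semisimple.
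\end{enumerate}
\end{Lemma}
\begin{proof}
If 1 holds, then applying $\Fun_{\fE}(-,\fN)$ to $\fE\sep\fN$ gives $\fN\sep\End_{\fE}(\fN)$, so 2 holds by lemma \ref{lem:css}. Clearly 2 implies 3.

Assume 3. By lemma \ref{lem:transformations}, $\epsilon$ has a right adjoint, with counit $c:\epsilon\circ\epsilon^*\to Id$ in $\mathcal{S}$. For each $y$ in $\fN$, the identity of $y$ is a retract of $f\circ g$ for some $f:FX\to y$. As $f$ factors through $\epsilon_y$, the 1-morphism $\epsilon_y$ is split. So every component of $c$ is an epimorphism, and $c$ is an epimorphism in $\mathcal{S}$. Since $\mathcal{S}$ is semisimple, $c$ has a section, and $F\dashv U$ is separable.
\end{proof}

\begin{Corollary}\label{cor:local}
An object $\fX$ of $\sK$ is compact semisimple and locally separable if and only if $\tV\sep\fX$.
\end{Corollary}
\begin{proof}
By lemma \ref{lem:css}, we may assume that $\fX$ is compact semisimple. Choose a simple object $x_i$ in each connected component, and put $x=\boxplus_ix_i$. As $\fX\simeq Cau(\mathrm{B}End(x))$, the 2-natural endomorphisms of $Id_{\fX}$ form the Drinfeld center
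\[\mathcal{S}\simeq\mathcal{Z}(End(x))\simeq\textstyle\bigoplus_i\mathcal{Z}(End(x_i)).\]
Any simple object can be taken as one of the $x_i$, so $\fX$ is locally separable if and only if $\mathcal{S}$ is finite semisimple. Now apply lemma \ref{lem:criterion} with $\fE=\tV$ and $F(\mathbf{Vect})=x$.
\end{proof}

Let $\fC$ be a locally separable compact semisimple tensor 2-category. Its \emph{Drinfeld center} is $\mathscr{Z}(\fC)=\End_{\fC^e}(\fC)$. The multiplication $\mu:\fC^e\to\fC$ is an essentially surjective $\fC^e$-module 2-functor. We have $\tV\sep\fC^e$ by corollary \ref{cor:local} and proposition \ref{prop:compose}, so proposition \ref{prop:functors} provides an adjunction of $\fC^e$-modules
\begin{equation}\label{eq:mu}
\mu:\fC^e\rightleftarrows\fC:U.
\end{equation}
By lemma \ref{lem:criterion}, $\fC$ is separable if and only if $\mathscr{Z}(\fC)$ is compact semisimple. Thus both formulations of separability in \cite{Dual} are covered.

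The next statement is the analogue of \cite[proposition 2.5.10]{DSPS}. Its proof is the classical one for modules over a separable algebra.

\begin{Proposition}\label{prop:modules}
Let $\fC$ be a separable compact semisimple tensor 2-category. A left $\fC$-module 2-category $\fP$ is separable if and only if $\tV\sep\fP$ in $\sK$.
\end{Proposition}
\begin{proof}
If $\fP$ is separable, then $\tV\sep\fC\sep\fP$. Conversely, apply $\fC\boxtimes-$ to $\tV\sep\fP$, and apply $-\boxtimes_{\fC}\fP$ to the relation $\fC\boxtimes\fC\sep\fC$ of $\fC$-$\fC$-bimodules. This gives $\fC\sep\fC\boxtimes\fP\sep\fP$ as left $\fC$-modules.
\end{proof}

\subsection{Full Dualizability}

Because $\sK$ is cocomplete and closed, its colimits are 3-colimits and are preserved by $\boxtimes$. In particular, geometric realizations of diagrams in $\sK$ exist and are computed objectwise. Under these hypotheses, \cite{Hau} and \cite[section 8]{JFS} construct a symmetric monoidal Morita 4-category. Its objects are the algebras in $\sK$, its $Hom$-3-categories are the 3-categories of bimodules, and its composition is the relative tensor product.

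By section \ref{sub:css} and proposition \ref{prop:compose}, the compact semisimple tensor 2-categories and the separable bimodule 2-categories, with all higher morphisms, form a symmetric monoidal sub-4-category $\CST$. By theorem \ref{thm:tensor}, its composition is the relative 2-Deligne tensor product, so this is the 4-category of \cite{Dual}. The separable objects include $\tV$ and are closed under $(-)^{mop}$. They are closed under $\boxtimes$ by proposition \ref{prop:compose} and corollary \ref{cor:local}. They therefore span a full symmetric monoidal sub-4-category $\CST^{sep}$. By proposition \ref{prop:modules}, its 1-morphisms are exactly the bimodule 2-categories $\fM$ with $\tV\sep\fM$ in $\sK$.

\begin{Theorem}\label{thm:dualizable}
In $\CST^{sep}$, every object has a dual, and all 1-, 2-, and 3-morphisms have left and right adjoints.
\end{Theorem}
\begin{proof}
\emph{Objects.} As in every Morita category, $\fC$ is dual to $\fC^{mop}$, with evaluation and coevaluation both given by the regular bimodule $\fC$ (see \cite[section 4.6.3]{HA}, \cite{GS}). These are 1-morphisms of $\CST^{sep}$ because $\tV\sep\fC$.

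\emph{1-morphisms.} Let $\fM$ be a separable $\fC$-$\fD$-bimodule 2-category, and consider the $\fD$-$\fC$-bimodule 2-category $\fM^{\vee}=\Fun_{\fC}(\fM,\fC)$. It is a 1-morphism of $\CST^{sep}$, since
\[\tV\sep\fC\simeq\Fun_{\fC}(\fC,\fC)\sep\fM^{\vee}.\]
Let $\fQ$ be a $\fD$-$\fE$-bimodule and $\fP$ a $\fC$-$\fE$-bimodule. The evaluation $\fM\boxtimes_{\fD}\fM^{\vee}\to\fC$ induces the composite
\[\Fun_{\fD\text{-}\fE}(\fQ,\fM^{\vee}\boxtimes_{\fC}\fP)\to\Fun_{\fD\text{-}\fE}(\fQ,\Fun_{\fC}(\fM,\fP))\simeq\Fun_{\fC\text{-}\fE}(\fM\boxtimes_{\fD}\fQ,\fP),\]
which is an equivalence by proposition \ref{prop:dual}. This says that the evaluation is the counit of an adjunction between $\fM$ and $\fM^{\vee}$. Exchanging the roles of the two actions shows that $\Fun_{\fD}(\fM,\fD)$ is an adjoint on the other side.

\emph{2- and 3-morphisms.} These are the module 2-functors and module 2-natural transformations over $\fC\boxtimes\fD^{mop}$, between locally separable compact semisimple 2-categories. They have both adjoints by proposition \ref{prop:functors} and lemma \ref{lem:transformations}, respectively.
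\end{proof}

\subsection{Characteristic Zero}\label{sub:charzero}

Let $\kk$ have characteristic zero. We use two results about 1-categories. Firstly, the Drinfeld center of a finite semisimple rigid monoidal 1-category is finite semisimple (\cite[corollaries 2.5.9 and 2.6.8]{DSPS}, building on \cite{ENO}). So every compact semisimple 2-category is locally separable. Secondly, by Deligne's theorem \cite{Del}, every symmetric fusion 1-category over $\overline{\kk}$ has a symmetric monoidal functor to super vector spaces.

An algebra in a monoidal 1-category is separable if its multiplication has a bimodule section.

\begin{Lemma}\label{lem:dimension}
Let $A$ be a separable commutative algebra in a finite semisimple rigid symmetric monoidal 1-category $\mathcal{E}$, and assume that there is an algebra map $A\to\mathbf{1}$. Then $\dim(A)\in End(\mathbf{1})$ is invertible.
\end{Lemma}
\begin{proof}
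Invertibility can be tested after extending scalars to $\overline{\kk}$, where $\mathcal{E}$ becomes a product of symmetric fusion 1-categories. Applying Deligne's theorem to each factor, we may assume that $A$ is a separable supercommutative algebra over $\overline{\kk}$. Its odd elements generate a nilpotent ideal, which vanishes because $A$ is semisimple. Also $A\neq0$, as it maps onto $\overline{\kk}$. So $\dim(A)$ is a positive integer.
\end{proof}

\begin{Theorem}\label{thm:charzero}
Over a field of characteristic zero, every compact semisimple tensor 2-category $\fC$ is separable, and hence fully dualizable in $\CST$.
\end{Theorem}
\begin{proof}
We show that the counit $\epsilon:\mu U\Rightarrow Id$ of \eqref{eq:mu} is split in $\mathscr{Z}(\fC)$. By lemma \ref{lem:transformations}, all 1-morphisms of $\mathscr{Z}(\fC)$ have both adjoints. Let $\ell\dashv\epsilon$, with counit $v:\ell\circ\epsilon\Rightarrow Id$. Then
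\[O:=\epsilon\circ\ell\]
is an algebra in the rigid monoidal 1-category $\mathcal{S}=End_{\mathscr{Z}(\fC)}(Id)$, with multiplication $m=\epsilon v\ell$. It suffices to find a retraction of its unit $u:\mathbf{1}\to O$.

The 2-category $\mathscr{Z}(\fC)$ consists of the endomorphisms of the unit in the monoidal 3-category of $\fC$-$\fC$-bimodules. By the Eckmann--Hilton argument, it is braided and $\mathcal{S}$ is symmetric. Evaluation at $I$ is a monoidal 2-functor $\mathscr{Z}(\fC)\to\fC$, so it induces a braided monoidal functor
\[\omega:\mathcal{S}\to\mathcal{B}:=End_{\fC}(I).\]
This functor is conservative, as the component at $X$ of a bimodule modification $\delta$ is isomorphic to $X\bx\delta_I$. The summands of objects in the image of $\omega$ span a finite semisimple rigid symmetric monoidal full subcategory $\mathcal{E}$ of $\mathcal{B}$. We check that $\omega(O)\in\mathcal{E}$ satisfies the hypotheses of lemma \ref{lem:dimension}.

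\emph{Commutativity and augmentation.} The adjunction $\mu\dashv U$ gives an equivalence
\[Hom_{\mathscr{Z}(\fC)}(\mu U,Id)\simeq End_{\Fun_{\fC^e}(\fC^e,\fC)}(\mu)\simeq\mathcal{B}.\]
It takes $\epsilon$ to $\mathbf{1}$, and takes postcomposition with $s\in\mathcal{S}$ to $\omega(s)\otimes-$. Let $p:\omega(O)\to\mathbf{1}$ be the image of the action $\epsilon v:O\circ\epsilon\Rightarrow\epsilon$. The axioms of an action say that $p$ is an algebra map: $p\cdot\omega(m)=p\otimes p$ and $p\cdot\omega(u)=1$. Further, $\ell\dashv\epsilon$ gives bijections
\[Hom_{\mathcal{S}}(s,O)\cong Hom(s\circ\epsilon,\epsilon)\cong Hom_{\mathcal{B}}(\omega(s),\mathbf{1}),\qquad\alpha\mapsto p\cdot\omega(\alpha).\]
By naturality, $p\otimes p$ is unchanged by precomposition with the braiding. Taking $s=O\otimes O$, we conclude that the same holds for $m$. (This is the argument of \cite[lemma 3.5]{DMNO}.)

\emph{Separability.} We have $\omega(O)=\epsilon_I\circ\ell_I$. The morphism $v_I$ lies in the semisimple 1-category $End_{\fC}(\mu U(I))$, so there is a morphism $w:Id\to\ell_I\circ\epsilon_I$ with $v_I\cdot w\cdot v_I=v_I$. Then $\sigma=\epsilon_Iw\ell_I:\omega(O)\to\omega(O)\otimes\omega(O)$ is a bimodule map by the interchange law, and $\omega(m)\cdot\sigma\cdot\omega(m)=\omega(m)$. As $\omega(m)$ is a split epimorphism by unitality, $\sigma$ is a section of it.

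Lemma \ref{lem:dimension} now shows that $\omega(\dim(O))=\dim(\omega(O))$ is invertible. Since $\omega$ is conservative, $\dim(O)$ is invertible in $\mathcal{S}$. Let $\tau:O\to\mathbf{1}$ be the partial trace of $m:O\otimes O\to O$. Then $\tau\cdot u=\dim(O)$, so $\dim(O)^{-1}\tau$ is a retraction of $u$. Thus $\fC$ is separable, and theorem \ref{thm:dualizable} applies.
\end{proof}

\begin{Remark}
For the fusion 2-category of $G$-graded 2-vector spaces, $\mathcal{S}=\mathbf{Rep}(G)$ and $O$ is the algebra of functions on $G$. The retraction above is then averaging over $G$, as in Maschke's theorem.
\end{Remark}

\end{document}
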